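\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bA}{{\bf A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{The Potential Secret Key Capacity of a Multiterminal Source Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite multiterminal source with a wiretapper, we determine the
largest amount by which it can raise the secret key capacity of a second,
independent source. Public discussion is interactive and unrestricted, and the
answer is a single-letter formula. For a source of which the wiretapper sees
nothing, the answer is Wyner's common information. Such a source with two
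terminals is thus worth strictly more than its mutual information, unless all
of that mutual information lies in a common function of the two observations.
The proof constructs a second source whose capacity can be bounded sharply
over all protocols.
\end{abstract}

\section{Introduction}

How much secrecy is a set of correlated observations worth? In the source
model of Maurer \cite{Mau93} and Ahlswede and Csisz\'ar \cite{AC93}, extended
to many terminals by Csisz\'ar and Narayan \cite{CN04}, $d\geq2$ terminals
observe independent and identically distributed (i.i.d.) repetitions of the
components of $X=(X_1,\ldots,X_d)$. They communicate in public to agree on a
secret key (SK). A wiretapper hears the communication and observes
repetitions of a further random variable (rv) $Z$. We call $P=P_{XZ}$ a source,
and write $C(P)$ for its SK capacity.

When $Z$ is constant, $C(P)$ is known \cite{CN04}, and for $d=2$ it equals the
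mutual information $I(X_1\wedge X_2)$. Our starting point is the work of Ye
and Narayan \cite{YN10}, who attain the capacities of four binary models by
linear Slepian-Wolf (SW) compression followed by key extraction. For general
$Z$ no formula for $C(P)$ is known, even for two binary terminals \cite{AG25}.

The capacity is the value of a source that is used alone. Terminals may hold
other correlated observations as well, and can process all of them jointly.
This leads to the quantity
\begin{equation}\label{pot}
\Delta(P)=\sup_Q\,[\,C(P\otimes Q)-C(Q)\,],
\end{equation}
where $Q$ ranges over all finite sources, and $P\otimes Q$ consists of
independent copies of $P$ and $Q$. Following the terminology of Winter and
Yang for quantum channels \cite{WY16}, we call $\Delta(P)$ the {\em potential
SK capacity}. It is at least $C(P)$, with equality exactly when the capacity of
$P$ adds to that of every other source. Our main result is that, for every $P$,
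\begin{equation}\label{main}
\Delta(P)=\inf_W\ \sup_{U,V}\ [\,I(V\wedge W|U)-I(V\wedge Z|U)\,].
\end{equation}
Here $W$ ranges over the rvs that make $X_1,\ldots,X_d$ conditionally
independent, and $(U,V)$ over the outputs of channels with input $X$.

For constant $Z$, the right side of (\ref{main}) is $\min_W I(X\wedge W)$,
which is Wyner's common information \cite{Wyn75}, \cite{LXC10}. This is the
rate of secret common randomness needed to {\em create} the source, and it is
usually larger than the rate that can be extracted from it. By (\ref{main}),
the whole difference can be recovered in the presence of a suitable second
source. For two uniform bits that differ with probability $0.45$, an instance
of Model 1 of \cite{YN10}, the capacity is $0.007$ bits, whereas the potential
capacity is $0.140$ bits.

The inequality $\leq$ in (\ref{main}) follows by a known argument, which
replaces one wiretapper by another \cite{GA10}, \cite{GGK20}. Our contribution
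is the reverse inequality. Its proof needs a source $Q$ with an upper bound on
$C(Q)$ that is sensitive to the cost of creating correlation. We construct a
$Q$ in which SW compression forces the terminals to publish part of their
data. The best part to publish depends jointly on their private inputs, and
the key is shortened by what they reveal about these inputs. A second step
uses additive randomized encodings \cite{HIKR23}, \cite{BEGI25} to adapt the
construction to an arbitrary $Z$.

In related work, Renner and Wolf \cite{RW03} introduced the cost of forming a
source and showed that it can far exceed the capacity. Activation of sources
of zero capacity was shown for three terminals in \cite{ACM04}. For two
terminals it was raised by Prettico and Ac\'{\i}n \cite{PA13}, and again by
Pauwels, Gisin and Renner \cite{PGR26}, who proved that a source of zero
capacity can have a positive cost of formation. Formula (\ref{main}) gives a
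necessary and sufficient condition for a source to increase the capacity of
some other source. In quantum information, Masanes \cite{Mas06} used a
separating hyperplane to show that every entangled state improves the
performance of some other state in teleportation. Our use of duality is in the
same spirit, but yields an exact asymptotic rate. Other recent nonadditivity
and locking results for secrecy \cite{ZW26}, \cite{LYQ26} involve quantum
systems, while everything here is classical.

Section II contains preliminaries. The results and the construction of $Q$ are
given in Section III, and the theorems are proved in Section IV. Section V
works out the binary symmetric case, and Section VI discusses what remains.

\section{Preliminaries}

All rvs are finite-valued, logarithms have base 2, and $h$ is the binary
entropy function. Boldface denotes a sequence of $n$ repetitions.

\subsection{Secret Key Capacity and Potential Capacity}

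Fix a set ${\cal A}\subseteq\{1,\ldots,d\}$ of at least two terminals that seek
a key, and assume that $1,2\in{\cal A}$. The other terminals are helpers. The
{\em view} of a terminal consists of its $n$ observations and its private
randomness. Each public message is a function of the view of its sender and of
the earlier messages. The number and lengths of the messages are unrestricted,
and $\bF$ denotes all of them.

{\bf Definition 1}: A rate $R$ is achievable if there are protocols, rvs $K$
with ranges ${\cal K}$, and estimates $K_j$, $j\in{\cal A}$, each computed from
the view of terminal $j$ and $\bF$, such that as $n\to\infty$,
\[
\Pr\{K_j=K,\ j\in{\cal A}\}\to1,\qquad \tfrac1n\log|{\cal K}|\to R,\qquad
\tfrac1nH(K|\bF,{\bf Z})\to R .
\]
The supremum of the achievable rates is $C(P)$. The potential capacity
$\Delta(P)$ is given by (\ref{pot}), with the same $d$ and ${\cal A}$ for all
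sources.

We use two standard facts \cite{Mau93}, \cite{AC93}, \cite{CN04}. The first is
obtained by repeating a protocol and then applying SW compression and privacy
amplification. It holds with strong secrecy, so that requiring strong secrecy
would not change $C(P)$.

{\bf Lemma 1}: For any protocol on $n$ repetitions, and any function $K'$ of
$\bF$ and the view of terminal 1,
\[
nC(P)\geq H(K'|\bF,{\bf Z})-\max_{j\in{\cal A}}H(K'|\bF,\mbox{view of terminal }j).
\]

{\bf Lemma 2}: For each $f$, the tuples of views that produce $\bF=f$ form a
Cartesian product. Hence, if the views, or disjoint groups of them, are
independent given an rv $S$, then they are independent given $(S,\bF)$.

\subsection{Decouplers and Tests}

A {\em decoupler} of $X$ is an rv $W$ given which $X_1,\ldots,X_d$ are mutually
independent. A {\em test} is a channel $P_{UV|X}$. We always take $W$, $(U,V)$
and $Z$ to be conditionally independent given $X$. Let $\Gamma(P)$ denote the
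right side of (\ref{main}). The trivial test shows that $\Gamma(P)\geq0$.

{\bf Proposition 1}: The two optimizations can be interchanged:
\[
\Gamma(P)=\sup_{U,V}\ \inf_W\ [\,I(V\wedge W|U)-I(V\wedge Z|U)\,].
\]
\noindent{\bf Proof}: See Appendix A. \done

\subsection{Linear Tests}

A {\em linear test} consists of nontrivial finite abelian groups $G$ and $G'$,
an rv $\Omega$, and two homomorphisms $u_\omega,v_\omega:G^d\to G'$ for each
value $\omega$ of $\Omega$. For a probability mass function (pmf) $\mu$ on
$G^d$, let
\[
\varphi(\mu)=H\big(v_\Omega(A)\,\big|\,u_\Omega(A),\Omega\big),
\]
where $A$ has pmf $\mu$ and is independent of $\Omega$. Linearity ensures that
$\varphi$ is unchanged when $\mu$ is translated.

A {\em game} is a linear test together with a function $r:G^d\to[0,\infty)$,
not identically zero, and a number $\gamma$ such that
\begin{equation}\label{game}
\varphi(\mu)+\sum_a\mu(a)r(a)\leq\gamma
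\qquad\mbox{for every product pmf $\mu$ on $G^d$.}
\end{equation}
In particular, $\gamma\geq0$. The {\em score} of a source $\tilde P$ with
observations $\Xi=(\Xi^1,\ldots,\Xi^d)\in G^d$ and wiretapped rv $\tilde Z$ is
\[
{\rm sc}(\tilde P)=H\big(v_\Omega(\Xi)\,\big|\,u_\Omega(\Xi),\Omega,\tilde Z\big)+\E\,r(\Xi),
\]
with $\Omega$ independent of $(\Xi,\tilde Z)$.

{\bf Proposition 2}: For every $P$ and $\delta>0$, there exist an integer $N$,
a game, and a source $\tilde P$ such that
\[
{\rm sc}(\tilde P)\geq\gamma+N[\Gamma(P)-\delta].
\]
Moreover, $\tilde P$ is obtained from $N$ repetitions of $P$ by a private
randomized map at each terminal, with $\tilde Z=Z^N$.

\noindent{\bf Proof}: See Appendix B. \done

\section{Main Results}

{\bf Theorem 1}: For every finite source $P$ with $d\geq2$ terminals,
$\Delta(P)=\Gamma(P)$.

{\it Remark}: In particular, $\Delta(P)$ does not depend on which set
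${\cal A}$ of two or more terminals seeks the key.

\medskip
Theorem 1 rests on a source that converts the score in a game into a key rate.
Fix a game, and set
\[
M=|G|^d,\qquad g=\log|G'|,\qquad \rho=\sum_{a\in G^d}r(a).
\]
The source has positive integer parameters $c$, $b$ and $k$, with $b\geq\rho$.
Let
\begin{equation}\label{par}
L=2^{b+c},\qquad \varepsilon=\rho/b,\qquad \ell=Mb+kg,\qquad
B=\ell-b-c-\rho-g .
\end{equation}

\noindent{\it The source $Q$}: The following rvs are drawn independently.
\begin{itemize}
\item A uniform string $S$, of entropy $\ell$. It consists of $M$ {\em blocks}
$S^\alpha\in\{0,1\}^b$, $\alpha\in G^d$, and a {\em tail}
$T=(T^1,\ldots,T^k)\in(G')^k$.
\item A sequence $\Lambda^-$ of $L-1$ i.i.d. copies of $S$, called
{\em decoys}, and a uniform position in $\{1,\ldots,L\}$. Inserting $S$ at this
position produces a list $\Lambda$ of length $L$.
\item Private inputs $A=(A^1,\ldots,A^d)$, uniform on $G^d$.
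\item The rv $\Omega$ of the game, and an index $\theta$ uniform on
$\{1,\ldots,k\}$.
\item A bit $E$ with $\Pr\{E=1\}=\varepsilon$, and $A'\in G^d$ with pmf
$r/\rho$.
\end{itemize}
If $E=1$, let $J=A-A'$ and $O=(J,S^J)$. Otherwise, let $J=O=\emptyset$. Thus
\begin{equation}\label{J}
\Pr\{J=\alpha\,|\,A\}=r(A-\alpha)/b,\qquad\alpha\in G^d .
\end{equation}
Also let $U=u_\Omega(A)$, $V=v_\Omega(A)$ and $\tilde T=T^\theta+V$. Terminal 2
observes $(A^2,\Lambda)$, and each terminal $j\neq2$ observes $(A^j,S)$. The
wiretapper observes
\[
Z'=(\Lambda^-,\,O,\,\Omega,\,U,\,\theta,\,\tilde T).
\]

Suppose that the terminals also hold a source $\tilde P$ on $G^d$. They then
proceed as follows.

\noindent{\it (i) Choice of a block}: In each repetition, terminal $j$
announces $A^j-\Xi^j$, so that $A^*=A-\Xi$ becomes public. Terminal 1 then
announces the block $S^{A^*}$.

\noindent{\it (ii) SK construction}: The terminals apply SW compression and
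privacy amplification to $\bS$, as in Lemma 1.

\medskip
{\bf Theorem 2}: For every game and every $\delta>0$, the parameters $c,b,k$
can be chosen so that
\begin{equation}\label{conv}
C(Q)\leq B+\gamma+\delta,
\end{equation}
while for every source $\tilde P$ on $G^d$, the scheme above gives
\begin{equation}\label{ach}
C(\tilde P\otimes Q)\geq B+{\rm sc}(\tilde P)-\delta .
\end{equation}

{\it Remark}: Each part of $Z'$ has one purpose. The decoys force terminal 2 to
identify $S$ in its list, so that about $b+c$ bits of $S$ must be published.
The sampled block $O$ does no further harm if it is the block that was
published, and this produces the reward $r$. Finally, $V$ masks a symbol of the
tail, and this produces the entropy term $\varphi$.

\medskip
To state some consequences, recall the upper bound of Gohari and Anantharam
\cite{GA10} on $C(P)$ for $d=2$:
\[
\Gamma_{GA}(P)=\inf_{P_{W|X}}\Big\{I(X_1\wedge X_2|W)
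+\sup_{U,V}[\,I(V\wedge W|U)-I(V\wedge Z|U)\,]\Big\}.
\]
In this expression $W$ need not be a decoupler.

{\bf Theorem 3}:
\begin{enumerate}
\item[(a)] Suppose that $Z=(z_1(X_1),\ldots,z_d(X_d))$ for some functions
$z_j$. This covers constant $Z$, and a wiretapper who knows the observations of
some of the terminals. Then
\[
\Delta(P)=\min_W I(X\wedge W|Z),
\]
where the minimum is over all $W$ such that $X_1,\ldots,X_d$ are independent
given $(W,Z)$.
\item[(b)] For all sources $P$ and $P'$,
$\Delta(P\otimes P')=\Delta(P)+\Delta(P')$.
\item[(c)] Let $d=2$. Then $C(P\otimes Q)=C(Q)$ for every $Q$ if and only if
$\Gamma_{GA}(P)=0$.
\item[(d)] There is an algorithm that computes $\Delta(P)$ to any prescribed
accuracy, given a source $P$ with rational probabilities.
\end{enumerate}

{\it Remark}: For $d=2$, Wyner's common information equals $I(X_1\wedge X_2)$
only if $X_1$ and $X_2$ are independent given a common function \cite{AK06}.
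By (a), every other two-terminal source with constant $Z$ has a partner $Q$
with $C(P\otimes Q)>C(P)+C(Q)$. At the other extreme, the bound information
source of \cite{PGR26} has a decoupler than which $Z$ is less noisy. It thus
has $\Gamma(P)=0$, and increases the capacity of no other source.

\section{Proofs of Theorems 1--3}

\noindent{\bf Proof of Theorem 1}: Fix a source $Q$ with wiretapped rv $Z'$, a
decoupler $W$ of $X$, and protocols achieving a rate $R$ for $P\otimes Q$.
Generate ${\bf W}$ from ${\bf X}$ by the memoryless channel $P_{W|X}$, and let
\[
U_t=(\bF,{\bf Z}',W_1,\ldots,W_{t-1},Z_{t+1},\ldots,Z_n).
\]
Given the $t$th repetition of $X$, the pair $(U_t,K_1)$ is independent of
$(W_t,Z_t)$, so it defines a test. As in \cite{GA10}, telescoping gives
\begin{align*}
H(K_1|\bF,{\bf Z}',{\bf Z})-H(K_1|\bF,{\bf Z}',{\bf W})
&=\sum_{t=1}^n[\,I(K_1\wedge W_t|U_t)-I(K_1\wedge Z_t|U_t)\,]\\
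&\leq n\sup_{U,V}[\,I(V\wedge W|U)-I(V\wedge Z|U)\,].
\end{align*}
The first entropy is $nR+o(n)$. Terminals that hold only $Q$ can run the same
protocol: terminal 1 draws and announces ${\bf W}$, and each terminal $j$
draws ${\bf X}_j$ from its conditional pmf given ${\bf W}$. By Lemma 1 and
Fano's inequality, the second entropy is therefore at most $nC(Q)+o(n)$. This
proves $\Delta(P)\leq\Gamma(P)$.

For the reverse inequality, take $N$, the game and $\tilde P$ from Proposition
2, and take $Q$ from Theorem 2. Then
\[
C(P^{\otimes N}\otimes Q)-C(Q)\geq C(\tilde P\otimes Q)-C(Q)
\geq N[\Gamma(P)-\delta]-2\delta .
\]
The left side is the sum over $0\leq m<N$ of $C(P\otimes Q_m)-C(Q_m)$, where
$Q_m=P^{\otimes m}\otimes Q$. It is hence at most $N\Delta(P)$. Now let
$\delta\to0$. \done

\bigskip
\noindent{\bf Proof of Theorem 2}: We first prove (\ref{ach}). In one
repetition, step (i) produces $F=(A^*,S^{A^*})$. The rv $A^*$ is uniform and
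independent of $(\Xi,\tilde Z)$ and of all the other rvs drawn for $Q$, apart
from $A$. The expected number of entries of $\Lambda$ that agree with $S$ in
block $A^*$ is at most $1+2^c$. By Jensen's inequality,
$H(S|F,\Lambda)\leq\log(1+2^c)$. The other terminals know $S$.

Let $\Theta=(F,\tilde Z,\Lambda^-,O,\Omega,U,\theta)$. Given $\Theta$, the
string $S$ is uniform outside the blocks $A^*$ and $J$. When $E=1$, these
blocks coincide exactly when $A'=\Xi$. Hence
\[
H(S|\Theta)=\ell-b-b\varepsilon\Pr\{A'\neq\Xi\}=\ell-b-\rho+\E\,r(\Xi).
\]
Next, $I(S\wedge\tilde T|\Theta)\leq g-H(V|S,\Theta)$. Retaining only the
contribution of the event $E=0$, and using linearity, we get
\[
H(V|S,\Theta)\geq(1-\varepsilon)H\big(v_\Omega(\Xi)\,\big|\,u_\Omega(\Xi),\Omega,\tilde Z\big).
\]
Lemma 1, with $n=1$ and $K'=S$, now yields
\begin{equation}\label{ach2}
C(\tilde P\otimes Q)\geq B+{\rm sc}(\tilde P)-\frac{\rho g}{b}-\log(1+2^{-c}).
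\end{equation}

We turn to (\ref{conv}). Consider protocols achieving a rate $R$ for $Q$. Since
$\gamma\geq0$, we may assume that $R\geq B$. Let $\bY$ be the view of terminal
2, and let subscripts denote time, except in $K_1$ and $K_2$. The symbol
$\zeta$ denotes any quantity whose limit superior as $n\to\infty$ has a bound,
independent of the protocols, that tends to 0 as $k\to\infty$ with $b,c$ fixed.
Note that $\ell-B$ and $L$ do not depend on $k$.

\smallskip
\noindent{\it Step 1: The key is nearly a function of $(\bS,\bF)$.}
The views are independent given $\bS$, and so by Lemma 2 they are independent
given $(\bS,\bF)$. Therefore
\begin{equation}\label{s1}
H(K_2|\bS,\bF)=H(K_2|\bS,\bF,K_1)\leq H(K_2|K_1)=o(n).
\end{equation}
It follows that
\begin{equation}\label{s1b}
nB\leq nR\leq H(\bS|\bF,{\bf Z}')+o(n)\leq H(\bS|\bF)+o(n).
\end{equation}

\noindent{\it Step 2: Terminal 2 nearly learns $\bS$.}
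Draw $\bS'$ from the conditional pmf of $\bS$ given $(\bY,\bF)$, conditionally
independently of everything else. Let $n\beta$ be the expected number of $t$
with $S'_t\neq S_t$. Each $S'_t$ occurs in $\Lambda_t$, so it is a decoy
whenever it differs from $S_t$. Describing $S'_t$ by a flag, followed by either
its index among the decoys or its full value, shows that
\[
H(\bS'|{\bf Z}')\leq n(1+\log L)+n(1-\beta)\ell .
\]
Since $K_2$ is a function of $(\bY,\bF)$, (\ref{s1}) holds also with $\bS'$ in
place of $\bS$. Thus
\[
nB-o(n)\leq H(K_2|\bF,{\bf Z}')\leq H(\bS'|{\bf Z}')+o(n),
\]
and $\beta\leq(\ell-B+1+\log L)/\ell+o(1)=\zeta$. Given $\bS'$ and $\bY$, we
can describe $\bS$ by the times at which it differs from $\bS'$ and its list
positions at those times. Hence
\begin{equation}\label{s2}
H(\bS|\bY,\bF)=H(\bS|\bS',\bY,\bF)\leq nh(\beta)+n\beta\log L\leq n\zeta .
\end{equation}

\noindent{\it Step 3: Information must be published about every set of times.}
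Let $p$ denote probabilities under the actual law. For
$\cR\subseteq\{1,\ldots,n\}$, let $p_\cR$ be the law of $(\bS,\bY,\bF)$ when the
same protocol is run, but each $\Lambda_t$, $t\in\cR$, consists of $L$ uniform
strings independent of everything else. If $m_t$ is the number of occurrences
of $S_t$ in $\Lambda_t$, then
\begin{equation}\label{ratio}
p(\bS,\bY,\bF)=p_\cR(\bS,\bY,\bF)\prod_{t\in\cR}\frac{2^\ell m_t}{L}.
\end{equation}
Under $p_\cR$, the view $\bY$ is independent of the other views given
$\bS_{\cR^c}$. By Lemma 2, there is a conditional pmf $q_\cR$ with
\[
p_\cR(\bS,\bY,\bF)=q_\cR(\bS_\cR|\bS_{\cR^c},\bF)\,p_\cR(\bS_{\cR^c},\bY,\bF).
\]
Also, $p(\bS,\bY,\bF)\geq p(\bS_{\cR^c},\bY,\bF)\,p(\bS|\bY,\bF)$. Substituting
both in (\ref{ratio}), we have almost surely, for all $\cR$,
\begin{align*}
-\log q_\cR(\bS_\cR|\bS_{\cR^c},\bF)\leq{}&|\cR|(\ell-b-c)+\sum_{t=1}^n\log m_t-\log p(\bS|\bY,\bF)
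+\log\frac{p_\cR(\bS_{\cR^c},\bY,\bF)}{p(\bS_{\cR^c},\bY,\bF)} .
\end{align*}
Here $\E\log m_t\leq\log(1+L2^{-\ell})=\zeta$, and the mean of the third term is
bounded by (\ref{s2}). For fixed $\cR$, the last ratio has mean at most 1.
Taking $\cR=\{1,\ldots,n\}$ gives
\begin{equation}\label{s3}
H(\bS|\bF)\leq n(\ell-b-c+\zeta).
\end{equation}
For an arbitrary {\em random} set $\cR$, bound the last ratio by its sum over
all $2^n$ sets. Jensen's inequality then gives
\begin{equation}\label{s3b}
\E[-\log q_\cR(\bS_\cR|\bS_{\cR^c},\bF)]\leq(\ell-b-c)\,\E|\cR|+n(1+\zeta).
\end{equation}

\noindent{\it Step 4: The published information is evenly spread in time.}
Let $\cE=\{t:E_t=1\}$. This set is independent of $(\bA,\bS,\bY,\bF)$. Define
\[
\Upsilon_t=\big(\bF,\ \cE\cap\{1,\ldots,t-1\},\ (S_{t'}:t'\in\cE,\ t'<t)\big),\qquad
i_{t\alpha}=\big[\,b+\log p(S_t^\alpha|\Upsilon_t)\,\big]^+,\qquad
\sigma_t=\sum_\alpha i_{t\alpha}.
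\]
We claim that
\begin{equation}\label{s4}
\sum_{t=1}^n\E[\sigma_t-b]^+\leq n(\kappa+\zeta),\qquad
\mbox{where }\ \kappa=c+2\rho+g+M+1 .
\end{equation}
Note that $\kappa$ does not depend on $b$.

Let $\cI=\{t:\sigma_t>b\}$, $\Pi=\{(t,\alpha):t\in\cI,\ i_{t\alpha}>0\}$ and
$\cR=(\cI\cup\cE)^c$. The set $\Pi$ determines $\cI$, and has at most $2^{nM}$
values. For each fixed value of $(\Pi,\cE,\bF)$, define a pmf on sequences
$\bS$ by the following procedure.
\begin{itemize}
\item Generate $S_t$, $t\in\cI\cup\cE$, in increasing order of $t$. Draw block
$\alpha$ from $p(S^\alpha_t=\cdot\,|\Upsilon_t)$ if $(t,\alpha)\in\Pi$, and draw
the other blocks and the tail uniformly. This is possible because $\Upsilon_t$
is known when $S_t$ is generated.
\item Generate $\bS_\cR$ from $q_\cR$.
\end{itemize}
Conditional pmfs given events of probability zero are chosen arbitrarily. At
the true values of all the rvs, the negative logarithm of this pmf is
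\[
\ell(n-|\cR|)-\sum_{t\in\cI}\sigma_t-\log q_\cR(\bS_\cR|\bS_{\cR^c},\bF).
\]
Its mean is at least $H(\bS|\bF,\cE,\Pi)\geq H(\bS|\bF)-nM$. By (\ref{s1b}) and
(\ref{s3b}),
\[
nB\leq n\ell-\E\sum_{t\in\cI}\sigma_t-b\,\E|\cR|+n(M+1+\zeta).
\]
Since $|\cR|\geq n-|\cI|-|\cE|$ and $b\,\E|\cE|=n\rho$, claim (\ref{s4})
follows from (\ref{par}).

\smallskip
\noindent{\it Step 5: Leakage through the sampled blocks.}
The sequence $\bO$ determines $\bJ$ and is a function of $(\bS,\bJ)$. Further,
$(\Upsilon_t,\bJ)$ determines $O_1,\ldots,O_{t-1}$. Therefore
\begin{align}
I(\bS\wedge\bO|\bF)&\geq H(\bO|\bF,\bJ)\geq\sum_tH(O_t|\Upsilon_t,\bJ)\nonumber\\
&=\sum_{t,\alpha}\E\Big[1\{J_t=\alpha\}\Big(-\log p(S_t^\alpha|\Upsilon_t)
-D\big(p_{S_t^\alpha|\Upsilon_t,\bJ}\,\big\|\,p_{S_t^\alpha|\Upsilon_t}\big)\Big)\Big].\label{s5a}
\end{align}
By data processing and the chain rule, the divergence terms total at most
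\[
\sum_t\E\Big[1\{t\in\cE\}\,D\big(p_{S_t|\Upsilon_t,\bJ}\,\big\|\,p_{S_t|\Upsilon_t}\big)\Big]
=I(\bS_\cE\wedge\bJ|\bF,\cE)\leq H(\bJ|\cE)\leq n\varepsilon\log M .
\]
The equality uses $p_{S_t|\Upsilon_t}=p_{S_t|\Upsilon_t,\cE}$. For the remaining
terms, let
\[
\bar r_t=\max_\alpha\E[\,r(A_t-\alpha)\,|\,\bS,\bF\,]\in[0,\rho].
\]
The rv $i_{t\alpha}$ is a function of $(\bS,\bF,E_1,\ldots,E_{t-1})$. The pair
$(E_t,A'_t)$ is independent of these rvs and $\bA$ together, so (\ref{J}) gives
\begin{align*}
\sum_\alpha\E\big[-1\{J_t=\alpha\}\log p(S_t^\alpha|\Upsilon_t)\big]
&\geq\frac1b\sum_\alpha\E\big[r(A_t-\alpha)(b-i_{t\alpha})\big]\\
&\geq\rho-\frac1b\,\E[\bar r_t\sigma_t]\ \geq\ \rho-\E\,\bar r_t-\frac\rho b\,\E[\sigma_t-b]^+ .
\end{align*}
For the middle inequality, we condition on $(\bS,\bF,\cE)$ and use the
independence of $\cE$ from $(\bA,\bS,\bF)$. With (\ref{s4}) and (\ref{s5a}),
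this yields
\begin{equation}\label{s5}
I(\bS\wedge\bO|\bF)\geq n\rho-\sum_t\E\,\bar r_t-\frac{n\rho}{b}(\kappa+\log M)-n\zeta .
\end{equation}

\noindent{\it Step 6: Leakage through the masked symbols.}
Let $\Psi=(\bF,\bO,\boldsymbol\Omega,{\bf U},\boldsymbol\theta)$. Conditioning
also on $\bA$ reveals ${\bf V}$. The indices $\theta_t$ are uniform, and
$(\boldsymbol\theta,\boldsymbol\Omega)$ is independent of $(\bS,\bF,\bO,\bA)$.
Hence
\[
H(\tilde{\bf T}|\Psi)\geq\sum_t\frac1k\sum_{l=1}^kH(T_t^l|\bF,\bO,\bA,T_1,\ldots,T_{t-1})
\geq\frac1kH({\bf T}|\bF,\bO,\bA).
\]
Since $\bO$ is determined by $\bJ$ and the blocks of $\bS$,
\[
H({\bf T}|\bF,\bO,\bA)\geq H(\bS|\bF)-nMb-2n\log(M+1).
\]
By (\ref{s1b}) and (\ref{par}), we get $H(\tilde{\bf T}|\Psi)\geq n(g-\zeta)$.
On the other hand, let $\mu_t$ be the conditional pmf of the $d$-tuple $A_t$
given $(\bS,\bF)$. Then
\[
H(\tilde{\bf T}|\bS,\Psi)\leq\sum_tH(V_t|U_t,\Omega_t,\bS,\bF)=\sum_t\E\,\varphi(\mu_t).
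\]
Consequently,
\begin{equation}\label{s6}
I(\bS\wedge\tilde{\bf T}|\Psi)\geq ng-\sum_t\E\,\varphi(\mu_t)-n\zeta .
\end{equation}

\noindent{\it Step 7: Conclusion.}
By Step 1, each $\mu_t$ is a product pmf, and so are its translates. Applying
(\ref{game}) to the translate that attains $\bar r_t$ gives
$\varphi(\mu_t)+\bar r_t\leq\gamma$. Now
\[
H(\bS|\bF,{\bf Z}')\leq H(\bS|\bF)-I(\bS\wedge\bO|\bF)-I(\bS\wedge\tilde{\bf T}|\Psi),
\]
so that (\ref{s1b}), (\ref{s3}), (\ref{s5}) and (\ref{s6}) yield
\begin{equation}\label{conv2}
R\leq B+\gamma+\frac\rho b(\kappa+\log M)+\zeta .
\end{equation}
Choose first $c$, then $b$, and then $k$ sufficiently large. Then
(\ref{conv2}) and (\ref{ach2}) give (\ref{conv}) and (\ref{ach}). \done

\bigskip
\noindent{\bf Proof of Theorem 3}: We use Theorem 1 throughout.

(a) If the $X_j$ are independent given $(W,Z)$, then $(W,Z)$ is a decoupler.
For every test,
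\[
I(V\wedge W,Z|U)-I(V\wedge Z|U)=I(V\wedge W|U,Z)\leq I(X\wedge W|Z).
\]
Conversely, let $W$ be any decoupler. Each event $\{Z=z\}$ is a Cartesian
product, so the $X_j$ remain independent given $(W,Z)$. The test $(U,V)=(Z,X)$
has value $I(X\wedge W|Z)$. The minimum is attained, by Carath\'eodory's
theorem and compactness.

(b) Adjoining $P$ and $P'$ to $Q$ one at a time in (\ref{pot}) gives $\leq$.
For $\geq$, apply tests $(U,V)$ and $(U',V')$ independently to the two sources.
A decoupler $W$ of the product is a decoupler of each factor, and
\begin{equation}\label{super}
H(V,V'|U,U',W)\leq H(V|U,W)+H(V'|U',W).
\end{equation}
The corresponding entropies given the wiretapped rvs add exactly. The value of
a test is $H(V|U,Z)-H(V|U,W)$, so Proposition 1 gives the claim.

(c) Since $C(P\otimes Q)\geq C(Q)$, we must show that $\Gamma(P)=0$ if and only
if $\Gamma_{GA}(P)=0$. Clearly $0\leq\Gamma_{GA}(P)\leq\Gamma(P)$. Suppose that
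$\Gamma_{GA}(P)=0$, and take a sequence of rvs $W$ along which both of its
nonnegative terms tend to 0. In the notation of Appendix A, a subsequence of
the laws $\nu_W$ converges weakly to a law $\nu$ with mean $P_X$. By the
continuity of mutual information, $\nu$ is supported on product pmfs. By
(\ref{obj}), every test $\tau$ satisfies
$\int\psi_\tau\,d\nu_Z\leq\int\psi_\tau\,d\nu$. For a given $\tau$,
Carath\'eodory's theorem provides a finitely supported law on product pmfs with
the same mean and the same integral of $\psi_\tau$ as $\nu$. This defines a
decoupler against which $\tau$ has value at most 0. By Proposition 1,
$\Gamma(P)=0$.

(d) Let $\chi(\mu)$ be the value of $H(W)-H(Z)$ when the input to the channels
$P_{W|X}$ and $P_{Z|X}$ has pmf $\mu$. The value of a test is
$\E\chi(P_{X|U})-\E\chi(P_{X|UV})$. Thus, for fixed $W$, Carath\'eodory's
theorem allows $U$ and $V$ to be restricted to $|{\cal X}|+1$ values each, where
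${\cal X}$ is the alphabet of $X$. For a fixed test, (\ref{obj}) allows the
same restriction on $W$. Now restrict the outer variables to $m$ values, in
(\ref{main}) and in Proposition 1 respectively, with $m\geq|{\cal X}|$. This
gives upper and lower bounds that converge to $\Gamma(P)$ as $m\to\infty$. Each
bound optimizes a computable continuous function over compact sets defined by
rational polynomial constraints, and so can be computed to any accuracy. It
suffices to increase $m$ until the two bounds are close. \done

\section{Illustration with a Binary Symmetric Source}

Let $X_1,X_2$ be uniform bits that differ with probability $p$,
$0<p<\frac12$, and let $Z$ be constant. This is Model 1 of \cite{YN10}, with
$C(P)=1-h(p)$. Here an optimal game can be written down directly, without
Proposition 2. Set $p_0=\frac12(1-\sqrt{1-2p})$. Take $G=\mathbb Z_2$,
$G'=G^2$, $u=0$, $v(a)=a$, and
\[
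r(a)=\lambda\,1\{a^1=a^2\},\qquad
\lambda=\frac1{1-2p_0}\log\frac{1-p_0}{p_0}.
\]
To find $\gamma$, write $h(\frac{1-x}2)=1-f(x^2)$, where
$f(w)=\sum_{m\geq1}w^m/(2m(2m-1)\ln2)$ is convex. Two independent bits with
parameters $\frac{1-x}2$ and $\frac{1-y}2$ agree with probability
$\frac{1+xy}2\leq\frac12+\frac{x^2+y^2}4$. Since $\lambda=4f'(1-2p)$, the
concave function $\lambda w/4-f(w)$ is largest at $w=1-2p$. Hence (\ref{game})
holds with
\[
\gamma=2h(p_0)+\lambda(1-p).
\]
The score of $P$ itself is $1+h(p)+\lambda(1-p)$. The gain in Theorem 2 thus
approaches $1+h(p)-2h(p_0)$, which is the common information of this source
\cite{Wyn75}. Some values follow.
\[
\begin{array}{c|ccc}
p&0.068&0.25&0.45\\\hline
C(P)&0.642&0.189&0.007\\
\Delta(P)&0.918&0.610&0.140
\end{array}
\]
As $p\to\frac12$, $C(P)$ is of order $(1-2p)^2$ and $\Delta(P)$ is of order
$1-2p$, so their ratio is unbounded.

The source of the gain is visible in this example. To choose a good block, the
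terminals need a public guess of $A^1\oplus A^2$ that is correct with
probability $1-p$. By announcing $A^1\oplus X_1$ and $A^2\oplus X_2$, they
obtain one while revealing $1-h(p)$ bits about $A$. Without $P$, an equally good
guess costs $2-2h(p_0)$ bits. Spending some of the key from $Q$ to hide the
exchange does not reduce this cost, since (\ref{conv}) covers all protocols.

\section{Discussion}

We have shown that the largest contribution of a source to SK generation has a
single-letter expression, which is additive and computable. For constant $Z$,
it coincides with the cost of creating the source. The loss incurred by turning
a key into correlated observations and back again can then be made arbitrarily
small by processing these observations together with a suitable second source.

Two limitations should be stated. First, we do not determine $C(P)$ itself for
a general wiretapper. Second, the partner $Q$ has large alphabets and a large
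capacity of its own. The converse uses this capacity in Step 2, where leaving
$S$ undecoded must be expensive. Our argument therefore does not decide whether
two classical two-terminal sources, each of capacity zero, can yield a key
together. It would also be useful to know how small the alphabets of a nearly
optimal partner can be.

\section*{Appendix A: Proof of Proposition 1}

We use here, and in Appendix B, the fact that $H(X|Y)$ is uniformly continuous
in the joint pmf with respect to variational distance, with a modulus that
depends only on the alphabet size of $X$ \cite{AF04}.

For a test $\tau$ and a pmf $\mu$ on ${\cal X}$, let $\psi_\tau(\mu)$ be the value
of $I(V\wedge X|U)=H(X|U)-H(X|U,V)$ when $X$ has pmf $\mu$. The functions
$\psi_\tau$ are uniformly bounded and equicontinuous. Let $\nu_W$ be the law of
the random pmf $P_{X|W}(\cdot|W)$, and define $\nu_Z$ similarly. Then
\begin{equation}\label{obj}
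I(V\wedge W|U)-I(V\wedge Z|U)=I(V\wedge X|U,Z)-I(V\wedge X|U,W)
=\int\psi_\tau\,d\nu_Z-\int\psi_\tau\,d\nu_W .
\end{equation}
As $W$ ranges over decouplers, $\nu_W$ ranges over the convex set of finitely
supported laws on product pmfs with mean $P_X$.

Fix $\delta>0$. By the Arzel\`a-Ascoli theorem, there are tests
$\tau_1,\ldots,\tau_m$ such that every $\psi_\tau$ is uniformly within $\delta$
of some $\psi_{\tau_i}$. The vectors of the values (\ref{obj}) of these $m$
tests form a convex subset of $\mathbb R^m$ as $W$ varies. This set does not
meet $(-\infty,\Gamma(P)-2\delta)^m$. A separating hyperplane gives a pmf on
$\{1,\ldots,m\}$ under which the average value is at least $\Gamma(P)-2\delta$
for every $W$. Draw an index from this pmf, apply the corresponding test, and
include the index in $U$. This is a single test with the same average value.
Thus $\sup\inf\geq\Gamma(P)$, and the reverse inequality is immediate. \done

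\section*{Appendix B: Proof of Proposition 2}

We need two known results. The first is the strong functional representation
lemma of Li and El Gamal.

{\bf Lemma 3} \cite{LE18}: For finite-valued $X,Y$, there is a finite-valued
$\Omega$, independent of $X$, such that $Y$ is a function of $(X,\Omega)$ and
$I(X\wedge\Omega|Y)\leq\log(I(X\wedge Y)+1)+4$.

The second concerns additive randomized encodings. These were introduced in
\cite{HIKR23} and shown to exist for all functions in \cite{BEGI25}. A proof is
included in Appendix C for completeness.

{\bf Lemma 4}: Let $f$ be a function on a finite set
${\cal X}_1\times\cdots\times{\cal X}_d$, and let $\epsilon>0$. There are a
finite abelian group and independent randomized maps $e_j$ from ${\cal X}_j$
into it, such that for every $x$ the sum $\sum_je_j(x_j)$ has two properties.
A fixed decoder recovers $f(x)$ from it with probability at least $1-\epsilon$.
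Its pmf is within variational distance $\epsilon$ of a pmf that depends only on
$f(x)$.

\smallskip
\noindent{\it Step 1: Repetition.}
By Proposition 1, some test has value at least $\Gamma(P)-\delta/2$ against
every decoupler. Apply it independently to $N$ repetitions, and from now on let
$X,Z,U,V$ denote the resulting $N$-tuples. By (\ref{super}), extended to $N$
factors, every decoupler $W$ of $X$ satisfies
\[
I(V\wedge W|U)-I(V\wedge Z|U)\geq N[\Gamma(P)-\delta/2].
\]

\noindent{\it Step 2: Making the test deterministic.}
Let $\kappa_N=\log(N\log|{\cal X}|+1)+4$, with ${\cal X}$ the original alphabet.
Apply Lemma 3 to $(X,U)$ to obtain $\Omega_1$. Apply it also to each
conditional pmf $P_{XV|U=u}$, and let $\Omega_2$ collect the resulting rvs,
drawn independently of each other and of $(X,\Omega_1)$. Generate $V$ using the
component indexed by $U$. Then $(X,U,V)$ has its original pmf,
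$\Omega=(\Omega_1,\Omega_2)$ is independent of $X$, and $U,V$ are functions of
$(X,\Omega)$. Moreover, $I(X\wedge\Omega|U)=I(X\wedge\Omega_1|U)\leq\kappa_N$.
Since $\Omega_1$ is independent of $(\Omega_2,V)$ given $(X,U)$,
\begin{align*}
I(X\wedge\Omega|U,V)&\leq I(X,V\wedge\Omega_1|U)+I(X,\Omega_1\wedge\Omega_2|U,V)\\
&=I(X\wedge\Omega_1|U)+I(X\wedge\Omega_2|U,V)\leq2\kappa_N .
\end{align*}
If $Y$ is independent of $\Omega$ given $X$, the chain rule and data processing
give
\[
I(V\wedge Y|U,\Omega)-I(V\wedge Y|U)=I(\Omega\wedge Y|U,V)-I(\Omega\wedge Y|U)
\in[-\kappa_N,2\kappa_N].
\]
Using this for $Y=W$ and $Y=Z$, we get
\begin{equation}\label{b2}
I(V\wedge W|U,\Omega)-I(V\wedge Z|U,\Omega)\geq N[\Gamma(P)-\delta/2]-3\kappa_N .
\end{equation}

\noindent{\it Step 3: Making the test linear.}
For each value $\omega$, both $U$ and $V$ are functions of $X$. Encode all these
functions independently by Lemma 4. By taking a direct product, we may assume
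that the encodings lie in one nontrivial group $G'$. Let $\Xi^j$ consist of the
observation $X_j$, embedded in a cyclic group, and all the encodings made by
terminal $j$. Thus $\Xi^j$ lies in a product group $G$, and is produced without
knowledge of $\Omega$. Let $u_\omega$ and $v_\omega$ add, over the terminals, the
two components that belong to $\omega$. These maps are homomorphisms.

Put $\hat U=u_\Omega(\Xi)$ and $\hat V=v_\Omega(\Xi)$, and fix $\eta>0$. By Fano's
inequality and the continuity recalled in Appendix A, a sufficiently small
$\epsilon$ in Lemma 4 makes each of
\[
H(U|\hat U,\Omega),\quad H(V|\hat V,\Omega),\quad I(X\wedge\hat U|U,\Omega),\quad
I(X\wedge\hat U,\hat V|U,V,\Omega)
\]
at most $\eta$. Let $W$ be a decoupler of $\Xi$, with $\Omega$ independent of
$(\Xi,W,Z)$. Then $W$ is also a decoupler of $X$, and
\begin{align*}
I(\hat V\wedge W|\hat U,\Omega)&\geq H(V|\hat U,\Omega)-H(V|\hat U,\Omega,W)-\eta
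\geq I(V\wedge W|U,\Omega)-3\eta,\\
I(\hat V\wedge Z|\hat U,\Omega)&=I(\hat U,\hat V\wedge Z|\Omega)-I(\hat U\wedge Z|\Omega)
\leq I(V\wedge Z|U,\Omega)+2\eta .
\end{align*}
Take $N$ large and then $\eta$ small, so that $3\kappa_N+6\eta\leq N\delta/2$.
By (\ref{b2}), every decoupler $W$ of $\Xi$ then satisfies
\begin{equation}\label{b3}
\E\,\varphi(P_{\Xi|W})=H(\hat V|\hat U,\Omega,W)\leq s_0-\eta,
\end{equation}
where $s_0=H(\hat V|\hat U,\Omega,Z)-N[\Gamma(P)-\delta]$.

\smallskip
\noindent{\it Step 4: The reward.}
Consider the convex hull of the points $(\mu,s)$, with $\mu$ a product pmf on
$G^d$ and $s\leq\varphi(\mu)$. It is closed, being the sum of a compact set and a
half-line. By (\ref{b3}), it does not contain $(P_\Xi,s_0)$. It does contain
$(P_\Xi,s)$ for all $s\leq0$, since point masses are product pmfs. A strictly
separating hyperplane is therefore not vertical, and yields a function $r$ with
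\[
\varphi(\mu)+\sum_a\mu(a)r(a)\leq s_0+\E\,r(\Xi)
\]
for all product pmfs $\mu$. Add a constant to make $r$ positive, and let
$\gamma=s_0+\E\,r(\Xi)$. Then (\ref{game}) holds, and the source
$\tilde P=P_{\Xi Z}$ has score $\gamma+N[\Gamma(P)-\delta]$. \done

\section*{Appendix C: Proof of Lemma 4}

Several encodings can be run independently in the components of a product
group, and their errors add. Terminals not involved in a component contribute 0
to it.

\noindent{\it The product of two bits.}
Each of two terminals outputs $0\in\mathbb Z_q$ if its bit is 1, and a uniform
element otherwise. The sum is 0 if the product is 1, and is uniform otherwise.
Its pmf depends only on the product, and the decoding error is at most $1/q$.

\noindent{\it Functions of two inputs.}
It suffices to treat a binary function. Write $f(x_1,x_2)=\bigoplus_y a_yb_y$,
where $a_y=f(x_1,y)$ and $b_y=1\{y=x_2\}$. Terminal 2 splits each $b_y$ into
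bits $b_{y1},\ldots,b_{ym}$, uniform subject to having parity $b_y$. Terminal 1
draws an array of bits $w_{yl}$, uniform subject to having total parity 0. For
each $(y,l)$, they encode the two products
\[
(a_y\oplus w_{yl})\,b_{yl}\qquad\mbox{and}\qquad w_{yl}\,(1-b_{yl}).
\]
Knowing these products is equivalent to knowing all the bits
$o_{yl}=w_{yl}\oplus a_yb_{yl}$, together with those $b_{yl}$ for which
$o_{yl}=1$. The array $(o_{yl})$ is uniform subject to having total parity
$f(x_1,x_2)$, and is independent of the $b_{yl}$. Except with probability at most
$|{\cal X}_2|2^{1-m}$, each of its rows contains a zero. In that case the exposed
$b_{yl}$ are independent and uniform. Large $m$, and then large $q$, give the
claim.

\noindent{\it Functions of $d$ inputs.}
We use a masked table, in the manner of \cite{FKN94}. Regard each ${\cal X}_j$
and the range of $f$ as cyclic groups. Terminal 1 draws a uniform shift
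$s=(s_2,\ldots,s_d)$ and independent uniform tables $R_2,\ldots,R_d$, indexed by
${\cal X}_2\times\cdots\times{\cal X}_d$ and with entries in the range of $f$. In
a separate component, it outputs the table
\[
R_1(y)=f(x_1,y-s)+\sum_{j\geq2}R_j(y).
\]
For each $j\geq2$, terminals 1 and $j$ encode the following function of
$(s_j,R_j)$ and $x_j$: the value $y^*_j=x_j+s_j$, together with the entries
$R_j(y)$ for which $y_j=y_j^*$. These data determine
$f(x)=R_1(y^*)-\sum_{j\geq2}R_j(y^*)$. The point $y^*$ and the exposed entries
are uniform and independent. Every entry $R_1(y)$ with $y\neq y^*$ contains its
own unexposed uniform mask. Hence the joint pmf of the data depends only on
$f(x)$, and the claim follows from the case of two inputs. \done

\end{document}
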